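# The Hecke operator lifts Frobenius: a proof by differentiating the $p$-series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stapleton proved that the $p$th Hecke operator on Morava $E$-theory is congruent to Frobenius mod $p$, and that it comes from a canonical lift of Rezk's Frobenius class. His proof uses the $K(n)$-local transfer along $\Sigma_p\to 1$ and generalized character theory. We prove the full theorem, at all heights and primes, from one elementary fact: the derivative of the $p$-series is divisible by $p$.

## 1. Introduction

Let $E$ be a Morava $E$-theory of height $n\ge 1$ at a prime $p$, with formal group $\mathbb G$ over $R=E^0$. Unadorned tensor products are over $R$. For a space $X$, let
$$P\colon E^0(X)\longrightarrow E^0(B\Sigma_p)\otimes E^0(X)$$
be the $p$th power operation. Let $I\subset E^0(B\Sigma_p)$ be the image of the transfer from the trivial group, and put $A=E^0(B\Sigma_p)/I$. We also regard maps out of $A$ as maps out of $E^0(B\Sigma_p)$.

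The ring $A$ classifies subgroups of order $p$ in $\mathbb G$ [Str98]. The kernel of Frobenius over $R/p$ therefore gives a map $\bar\sigma\colon A\to R/p$, which is Rezk's *Frobenius class*. Each subgroup $H\subset(\mathbb Q_p/\mathbb Z_p)^n$ of order $p$ gives a map $\chi_H\colon A\to D$, where $D$ is the Drinfeld ring. Ando's *Hecke operator* [And] is
$$T_p=\sum_H(\chi_H\otimes1)P .$$

**Theorem** (Stapleton [Sta]). *Put $\sigma=\sum_H\chi_H$.*

**(a)** *The map $\sigma$ takes values in $R$, and the associated operation $Q_\sigma=(\sigma\otimes1)P$ on $E^0(X)$ is $T_p$.*

**(b)** *For every space $X$ there is a canonical natural operation $\theta$ on $E^0(X)$ with*
$$T_p(x)=x^p+p\,\theta(x).$$
*In particular, $T_p(x)\equiv x^p \pmod p$.*

**(c)** *The map $\sigma\colon A\to R$ lifts $\bar\sigma$. Hence $T_p$ may be used to test Rezk's congruence criterion.*

This contains Propositions 1.1 and 1.2 and Corollaries 1.3 and 4.2 of [Sta], where $\sigma$ is called $\sigma_{can}$. There $\theta$ is stated only for torsion-free $E^0(X)$, but removing that hypothesis is formal.

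### Previous work

Stapleton obtains the divisibility by $p$ from the $K(n)$-local transfer $E^0(B\Sigma_p)\to R$. This transfer exists by the Tate vanishing theorem of Greenlees and Sadofsky [GS]. He computes it using Hopkins–Kuhn–Ravenel character theory [HKR] and Ganter's formula [Gan]. He also uses injectivity of the character map for $\Sigma_p$, presentations of $E^0(B\Sigma_p)$ and $A$, and a calculation of the index of $E^0(B\Sigma_p)$ in $R\times A$.

Carmeli, Schlank and Yanovski [CSY, §5.2] later constructed a related additive lift of Frobenius for all $T(n)$-local commutative ring spectra. They use ambidexterity to integrate over $BC_p$. Nissan [Nis] computed their operation as a trace when $n=2$ and $p=3$. This route also rests on a transfer along a surjection of groups. Strickland [Str00] studies such transfers $K(n)$-locally and makes them explicit for abelian groups.

### What is new

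The contribution is the proof. It uses no transfer along a surjection, no character theorem, and no presentation of $E^0(B\Sigma_p)$ or $A$. The divisibility comes instead from the lemma in §3, which is proved with the chain rule and a logarithmic derivative. I know of no earlier proof at general height that avoids the $K(n)$-local transfer.

The lemma itself is of a classical kind, and I claim no novelty for it. For the Lubin–Tate groups of local class field theory, its analogue is the divisibility of Coleman's trace operator [Col].

Section 2 recalls the definitions, and §3 is the proof. Section 4 translates the result into the language of subgroup schemes.

## 2. The definitions in a coordinate

The ring $R$ is a complete local domain of characteristic zero with residue characteristic $p$. Choose a coordinate $t$ on $\mathbb G$, with formal group law $F$. By Weierstrass preparation, there is a unit $\eta\in R[[t]]$ such that
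$$g(t)=\eta(t)\,[p](t)$$
is a monic polynomial of degree $p^n$. The Gysin sequence and Weierstrass division give
$$E^0(BC_p)=R[[t]]/([p](t))=R[t]/(g),$$
which is free over $R$ on $1,t,\dots,t^{p^n-1}$. Here $t$ is the Euler class of the standard character $L$ of $C_p$.

Let $V\cong(\mathbb Z/p)^n$ be the $p$-torsion of $(\mathbb Q_p/\mathbb Z_p)^n$. Let $D$ be the ring of level-$p$ structures on $\mathbb G$ [Dri, §4]. It is a local domain, finite and free over $R$. By definition it carries a homomorphism $v\mapsto t_v$ from $V$ to $(\mathfrak m_D,+_F)$ such that
$$g(t)=\prod_{v\in V}(t-t_v). \tag{1}$$
Since $D$ is faithfully flat over $R$, we regard $E^0(X)$ as a subring of $D\otimes E^0(X)$. Using the Drinfeld ring of infinite level, which is faithfully flat over $D$, gives the same operator $T_p$.

For $a\in E^0(B\Sigma_p)$, let $a(t)\in R[t]$ be the polynomial of degree less than $p^n$ that represents its restriction to $C_p$. Define
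$$\varepsilon(a)=a(0),\qquad \chi_H(a)=a(t_v)\quad\text{for } H=\langle v\rangle,\ v\ne0. \tag{2}$$
The second formula does not depend on the generator $v$. Indeed, every automorphism of $C_p$ is induced by conjugation in $\Sigma_p$. So $a([i](t))=a(t)$ in $E^0(BC_p)$ for $i$ prime to $p$, and therefore $a(t_{iv})=a(t_v)$. We check in §4 that this $\chi_H$ is the classifying map of §1.

The map $\varepsilon$ is restriction to the trivial group. The only property of $P$ that we need is that it refines the $p$th power:
$$(\varepsilon\otimes1)P(x)=x^p. \tag{3}$$

## 3. The proof

**Lemma.** *For every $f\in R[t]$, we have $\sum_{v\in V}f(t_v)\in pR$.*

*Proof.* Differentiate $[p](F(t,s))=F([p](t),[p](s))$ with respect to $s$ at $s=0$. This gives
$$[p]'(t)\,w(t)=p\,w([p](t)),\qquad\text{where } w(t)=\frac{\partial F}{\partial s}(t,0).$$
Since $w(0)=1$, the series $w$ is a unit, so $p$ divides $[p]'(t)$.

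Hence $g'=\eta'\,[p]+\eta\,[p]'$ is divisible by $p$ in $R[[t]]/([p])=R[t]/(g)$. As $\deg g'<\deg g$, this means that $g'\in pR[t]$.

Now take the logarithmic derivative of (1) and expand in powers of $t^{-1}$:
$$\frac{g'(t)}{g(t)}=\sum_{v\in V}\frac1{t-t_v}=\sum_{k\ge0}\Big(\sum_{v\in V}t_v^{\,k}\Big)t^{-k-1}.$$
Since $g$ is monic, $1/g$ lies in $R[[t^{-1}]]$. So every coefficient on the left lies in $pR$. This proves the lemma for $f=t^k$, and hence for all $f$. ∎

*Proof of (a) and (b).* Each nonzero $v\in V$ generates one subgroup of order $p$, and each such subgroup has $p-1$ generators. So for $a\in E^0(B\Sigma_p)$, the lemma gives
$$\varepsilon(a)+(p-1)\,\sigma(a)=\sum_{v\in V}a(t_v)\in pR .$$
The integer $p-1$ is a unit of $R$ and is congruent to $-1$ mod $p$. Therefore
$$\sigma(a)\in R\qquad\text{and}\qquad\sigma(a)\equiv\varepsilon(a)\pmod{pR}. \tag{4}$$
We have $T_p=\sum_H(\chi_H\otimes1)P=(\sigma\otimes1)P$ by definition, so (a) follows.

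Since $R$ is torsion-free, (4) shows that $\sigma=\varepsilon+p\vartheta$ for a unique $R$-linear map $\vartheta\colon E^0(B\Sigma_p)\to R$. Put $\theta=(\vartheta\otimes1)P$, which is natural in $X$. By (3),
$$T_p(x)=(\varepsilon\otimes1)P(x)+p\,(\vartheta\otimes1)P(x)=x^p+p\,\theta(x). \qquad ∎$$

The division by $p$ took place in $R$, so no hypothesis on $X$ is needed. When $E^0(X)$ is torsion-free, the last equation determines $\theta$, which therefore agrees with Stapleton's operation.

## 4. The Frobenius class

It remains to identify the maps (2) with the classifying maps of §1. We use Strickland's theorem only here, and only because those classifying maps are defined by it.

A complex representation $W$ of a finite group $G$ determines a divisor on $\mathbb G$ over $E^0(BG)$, namely the formal spectrum of the $E$-cohomology of its projective bundle. This construction commutes with restriction to subgroups. If $W$ is a sum of characters with Euler classes $e_i$, the divisor has equation $\prod_i(z-e_i)=0$. Strickland's theorem [Str98, §9] says that the divisor of the permutation representation $\mathbb C^p$ of $\Sigma_p$ becomes, over $A$, the universal subgroup of order $p$ in $\mathbb G$.

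**The maps $\chi_H$ and $\varepsilon \bmod p$ factor through $A$.** The ideal $I$ is generated by the ordinary transfer $\tau=\mathrm{tr}_1^{\Sigma_p}(1)$, and $\varepsilon(\tau)=p!\equiv0 \pmod p$. The restriction of $\tau$ to $C_p$ is $(p-1)!\,\mathrm{tr}_1^{C_p}(1)$, which $t$ annihilates by the projection formula. Thus $t_v\,\chi_H(\tau)=0$ for $H=\langle v\rangle$. Since $g'(0)=p\,\eta(0)\neq0$, the root $t_0=0$ of (1) is simple, so $t_v\ne0$. As $D$ is a domain, $\chi_H(\tau)=0$.

**They classify $H$ and the kernel of Frobenius.** The restriction of $\mathbb C^p$ to $C_p$ is $\bigoplus_{i=0}^{p-1}L^{\otimes i}$. Its divisor has equation
$$\prod_{i=0}^{p-1}\big(z-[i](t)\big)=0 .$$
Setting $t=t_v$ gives $\prod_{h\in H}(z-t_h)=0$, the subgroup determined by $H$. So $\chi_H$ is the classifying map of $H$. In particular $\sigma$, $\vartheta$ and $\theta$ do not depend on the coordinate.

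Setting $t=0$ and reducing mod $p$ gives $z^p=0$, the kernel of the relative Frobenius. So $\bar\sigma=\varepsilon \bmod p$.

*Proof of (c).* The congruence (4) now says exactly that $\sigma\colon A\to R$ lifts $\bar\sigma$.

For the last assertion, let $\Gamma\supset\operatorname{Hom}_R(A,R)$ be Rezk's algebra of additive power operations, and let $\mathbb T$ be his monad. His criterion [Rez09, Theorem A] says that a $p$-torsion-free $\Gamma$-algebra $B$ admits a $\mathbb T$-algebra structure if and only if a lift of $\bar\sigma$ acts on $B_0$ as $x\mapsto x^p$ modulo $p$. Any lift may be used, since two lifts differ by $p$ times an element of $\operatorname{Hom}_R(A,R)$. We may therefore use $\sigma$, whose operation is $T_p$. ∎

## 5. An example

For $n=p=2$, Rezk [Rez08] gives a model with
$$R=\mathbb Z_2[[u]],\qquad A=R[t]/(t^3-ut-2),\qquad P(u)\equiv u^2+3t-ut^2 \pmod I .$$
Here $g=t^4-ut^2-2t$ and $g'=2(2t^3-ut-1)$, so
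$$g'/g=4t^{-1}+2u\,t^{-3}+6t^{-4}+\cdots .$$
Removing the contribution of the root $0$ gives $\sigma(1)=3$, $\sigma(t)=0$ and $\sigma(t^2)=2u$. Hence
$$T_2(u)=3u^2-2u^2=u^2 .$$
This agrees with the value found in [Sta] by splitting the cubic over $D$.
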